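\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[Spanning Sets and Identities of Kanade--Russell Type]
{Spanning Sets and Partition Identities of Kanade--Russell Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lepowsky--Wilson method produces spanning sets of monomials indexed by partitions with difference conditions, and the main obstacle has been their linear independence. We prove that such a spanning set is a basis if and only if its generating function is asymptotic to the character as $q\to1$. For finitely many periodic difference conditions, this amounts to the values of one integral and one constant attached to the transfer matrix. We also study the condition underlying the Kanade--Russell identities, difference at least $3$ at distance $k$. For every $k$ we show that these partitions contain a class, closed under deleting parts, that is equinumerous with the partitions into parts congruent to $\pm1,\dots,\pm k$ modulo $2k+4$. The proof constructs a spanning set from the minors of a matrix of power series.
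\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The Rogers--Ramanujan identities
\begin{align}\label{RR}
\sum_{n=0}^\infty \frac{q^{n^2}}{(q;q)_n}=\frac{1}{(q,q^4;q^5)_\infty},\qquad
\sum_{n=0}^\infty \frac{q^{n^2+n}}{(q;q)_n}=\frac{1}{(q^2,q^3;q^5)_\infty}
\end{align}
match partitions obeying difference conditions with partitions obeying congruence conditions. We take $|q|<1$ and write
\[
(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j),\qquad (a_1,\dots,a_m;q)_n:=(a_1;q)_n\cdots(a_m;q)_n .
\]
A partition $\lambda$ has parts $\lambda_1\ge\dots\ge\lambda_s\ge1$ and weight $|\lambda|=\sum\lambda_i$. It has \emph{difference $d$ at distance $k$} if $\lambda_i-\lambda_{i+k}\ge d$ whenever both parts exist.

Lepowsky and Wilson \cite{LW} explained \eqref{RR} by means of affine Lie algebras. The product is the character of the vacuum space of a standard module. Relations among vertex operators show that the monomials indexed by a class of partitions span this space, which gives an inequality between the two sides. The identity is equivalent to the linear independence of the monomials.

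Linear independence has been treated case by case. It was proved for $A_1^{(1)}$ in \cite{LW,MP}, and for level $3$ of $A_2^{(2)}$ in \cite{Capparelli}. For Nandi's level $4$ monomials \cite{Nandi} it came only from the $q$-series proof of Takigiku and Tsuchioka \cite{TT}. At level $5$ the search for relations continues \cite{CMP}.

Kanade and Russell \cite{KR15,KR19} conjectured identities of moduli $9$ and $12$. Those of modulus $12$ were settled by Bringmann, Jennings-Shaffer and Mahlburg \cite{BJSM}, Rosengren \cite{Rosengren} and Wang \cite{Wang}. For the three symmetric identities of modulus $9$, Tsuchioka \cite{Tsuchioka} established spanning in 2022, but the identities were proved only in September 2026, by Xia \cite{Xia} and Mizuno \cite{Mizuno26}.

Our first purpose is to solve the linear independence problem in general, in terms of a single limit. Let $\lambda_{\le N}$ and $\lambda_{>N}$ consist of the parts of $\lambda$ that are $\le N$ and $>N$, respectively. We call a class $\cC$ of partitions \emph{separable} if the following hold.
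\begin{enumerate}
\item[(S1)] For each $N$, only finitely many members of $\cC$ have all parts $\le N$.
\item[(S2)] If $\lambda\in\cC$, then $\lambda_{\le N}\in\cC$ and $\lambda_{>N}\in\cC$ for all $N$.
\item[(S3)] For each $\mu\in\cC$ there is an $N$ such that $\nu\cup\mu\in\cC$ for every $\nu\in\cC$ whose parts exceed $N$.
\end{enumerate}
The sum sides of all the identities mentioned above are separable. Put $F_\cC(q):=\sum_{\lambda\in\cC}q^{|\lambda|}$.

\begin{theorem}\label{thm-criterion}
Let $V=\bigoplus_{n\ge0}V_n$ be a graded vector space, let $v\in V_0$, and let $Z_1,Z_2,\dots$ be linear operators with $Z_jV_n\subseteq V_{n+j}$. Let $\cC$ be separable, and suppose that the vectors
\begin{align}\label{monomials}
Z_\lambda v:=Z_{\lambda_1}Z_{\lambda_2}\cdots Z_{\lambda_s}v,\qquad \lambda\in\cC,
\end{align}
span $V$. Put $\chi_V(q):=\sum_n\dim V_n\,q^n$. Then these vectors form a basis if and only if
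\begin{align}\label{limit}
\limsup_{q\to1^-}\frac{\chi_V(q)}{F_\cC(q)}=1 .
\end{align}
\end{theorem}

No relations among the $Z_j$ are assumed, so the theorem applies to every affine type and level, and to commutative algebras as well. Agreement of asymptotics has long served as a necessary test for conjectural identities \cite{Zagier,Kanade}. Theorem \ref{thm-criterion} says that, once spanning is known, the leading term of that test is sufficient.

We next evaluate the limit. We call $\cC$ \emph{periodic of finite type}, with period $m$, if it consists of the partitions that contain none of the following as submultisets:
\begin{itemize}
\item the translates by multiples of $m$ of finitely many patterns, which are required to bound the multiplicities of parts;
\item finitely many further patterns (the initial conditions).
\end{itemize}
Such a class is separable. In Section \ref{sec-pre} we attach to it a transfer matrix $A(x,q)$ and an initial row vector $u(q)$. For $0\le x\le1$, let $\rho(x)$ be the Perron eigenvalue of $A(x,1)$. Choose smooth left and right eigenvectors $\ell(x)$ and $r(x)$ with $\ell r=1$ and $r(0)=(1,\dots,1)^T$. With $A_q(x):=(\partial A/\partial q)(x,1)$, define
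\begin{align}
C&:=\frac1m\int_0^1\log\rho(x)\,\frac{dx}{x},\label{C-defn}\\
K&:=\rho(1)^{1/2}\,u(1)r(1)\,\exp\Big(-\int_0^1\Big(\ell r'+\frac{\ell A_qr}{m\,x\,\rho}\Big)dx\Big).\label{K-defn}
\end{align}

\begin{theorem}\label{thm-test}
In the setting of Theorem \ref{thm-criterion}, let $\cC$ be periodic of finite type. Suppose that $\chi_V(q)=\prod_{j\in S}(q^j;q^M)_\infty^{-1}$ for a finite multiset $S$ of integers in $[1,M]$ with $\sum_{j\in S}j=M|S|/2$. Then the vectors \eqref{monomials} form a basis, and so $F_\cC(q)=\chi_V(q)$, if and only if
\begin{align}\label{test}
C=\frac{\pi^2|S|}{6M}\qquad\text{and}\qquad K=\prod_{j\in S}\frac{\Gamma(j/M)}{\sqrt{2\pi}} .
\end{align}
If $\sum_{j\in S}j\ne M|S|/2$, they never form a basis.
\end{theorem}

Changing the initial conditions affects only $u$. Hence, once one spanning set is known to be a basis, each companion with the same difference conditions needs only a comparison of the numbers $u(1)r(1)$.

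Our second purpose concerns the shape of the Kanade--Russell conditions. The identities of \cite{KR15} count partitions with difference $3$ at distance $2$ or $3$, subject to further restrictions. Schur's theorem does the same at distance $1$. We show that an identity of this shape exists at every distance.

\begin{theorem}\label{thm-three}
Let $k\ge1$, and let $1\le a\le k+1$ with $a\equiv k+1\pmod 2$. There is a class $\mathcal D$ of partitions with difference $3$ at distance $k$, closed under deleting parts, such that
\begin{align}\label{three-product}
\sum_{\lambda\in\mathcal D}q^{|\lambda|}
=\frac{(q^a,q^{k+2},q^{2k+4-a},q^{2k+4};q^{2k+4})_\infty}{(q;q)_\infty}.
\end{align}
\end{theorem}

The first cases are listed in Table \ref{tab}. The choice $a=k+1$ gives the following inequality.

\begin{corollary}\label{cor-three}
For all $k\ge1$ and $n\ge0$, the number of partitions of $n$ with difference $3$ at distance $k$ is at least the number of partitions of $n$ into parts congruent to $\pm1,\dots,\pm k$ modulo $2k+4$.
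\end{corollary}

\begin{table}[htbp]
\centering
\caption{Product sides in Theorem \ref{thm-three}}\label{tab}
\begin{tabular}{cccl}
\toprule
Distance $k$ & $a$ & Modulus & Residue classes\\
\midrule
1&2&6&$1,5$\\
2&3&8&$1,2,6,7$\\
2&1&8&$2,3,5,6$\\
3&4&10&$1,2,3,7,8,9$\\
3&2&10&$1,3,4,6,7,9$\\
\bottomrule
\end{tabular}
\end{table}

It is natural to compare difference $d$ at distance $k$ with parts congruent to $\pm1,\dots,\pm k$ modulo $2k+d+1$. For $d=1$ and $d=2$ the counts are equal, by the theorems of Glaisher and Gordon \cite{Gordon}. For $k=1$ the inequality is Alder's conjecture \cite{Alder}, proved by Andrews \cite{Andrews71}, Yee \cite{Yee}, and Alfes, Jameson and Lemke Oliver \cite{AJL}. Corollary \ref{cor-three} settles $d=3$ for all $k$. It is sharp for small $n$: when $k=2$ the two counts agree for $n\le11$, and they are $20$ and $19$ at $n=12$.

We should be clear about what is not achieved. The class $\mathcal D$ is defined by a monomial order. We do not list its forbidden patterns or show that finitely many families suffice. The comparison for $d\ge4$ and $k\ge2$ remains open. Theorem \ref{thm-test} decides whether a given list of relations is complete, but does not produce the list.

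The closest precedent for Theorem \ref{thm-criterion} is Mizuno's proof \cite{Mizuno26}, which combines Tsuchioka's inequalities with an exact cubic identity. Our argument replaces the exact identity by a limit. Transfer matrices with slowly varying entries were used for partition asymptotics by Kane and Rhoades \cite{KaneRhoades}. The use of ideals generated by coefficients of power series goes back, in this subject, to work such as \cite{BMS}. Lemma \ref{lem-triangular} below is a root of unity counterpart of the link between wheel conditions and difference conditions found for generic parameters by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}.

Section \ref{sec-pre} collects preliminaries. In Section \ref{sec-criterion} we prove Theorems \ref{thm-criterion} and \ref{thm-test}, and illustrate the criterion on the identities of modulus $9$. Section \ref{sec-roots} contains a lemma on symmetric functions at roots of unity, which is used in Section \ref{sec-three} to prove Theorem \ref{thm-three}.

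\section{Preliminaries}\label{sec-pre}

Let $q=\e^{-t}$ with $t\to0^+$. The classical limit of the $q$-gamma function and the modular transformation of $(q;q)_\infty$ give
\begin{align}\label{product-asymp}
\frac1{(q^j;q^M)_\infty}\sim\frac{\Gamma(j/M)}{\sqrt{2\pi}}\,(Mt)^{j/M-1/2}\exp\Big(\frac{\pi^2}{6Mt}\Big).
\end{align}

Let $\cC$ be periodic of finite type. Choose $h$ so that every pattern has all its parts $\le hm$. A \emph{state} is a list of multiplicities of the sizes $1,\dots,hm$ that avoids the translated patterns. There are finitely many states.

Suppose that appending $f_1,\dots,f_m$ to a state $s$ gives a list that still avoids the translated patterns, and let $s'$ consist of its last $hm$ entries. Then we put
\[
A(x,q)_{s,s'}:=x^{\sum_jf_j}\,q^{\sum_j(hm+j)f_j}.
\]
All other entries are zero. We put $u(q)_s:=q^{|s|}$ if $s$, read as a partition, lies in $\cC$, and $u(q)_s:=0$ otherwise. Reading a partition in blocks of $m$ sizes gives
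\begin{align}\label{transfer}
F_\cC(q)=\lim_{L\to\infty}u(q)A(1,q)A(q^m,q)\cdots A(q^{mL},q)\,(1,\dots,1)^T .
\end{align}

Every state leads to the zero state in $h$ steps, and is reached from it in $h$ steps. Hence $A(x):=A(x,1)$ is primitive for $0<x\le1$. The matrix $A(0,q)$ does not depend on $q$, and its $h$-th power has rank one. Its eigenvalues are therefore $1$, with eigenvector $(1,\dots,1)^T$, and $0$. Thus $\rho(x)$ is simple and strictly dominant on all of $[0,1]$, and $\rho,\ell,r$ are smooth there. Since $A_q(x)=O(x)$, the integrals in \eqref{C-defn} and \eqref{K-defn} converge.

For $\nu\in\mathbb Z^n$ and $X=(x_1,\dots,x_n)$, let $m_\nu(X)$ be the sum of the distinct monomials obtained by permuting the exponents in $x^\nu$. Let $p_j(X):=\sum_ix_i^j$ for $j\in\mathbb Z$, and let $e_j(X)$ be the elementary symmetric functions. Write $\nu^+$ for the sum of the positive entries of $\nu$, and $-\nu^-$ for the sum of the negative entries.

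\begin{lemma}\label{lem-power}
The function $m_\nu$ is a linear combination of products $p_{j_1}\cdots p_{j_l}$ in which the positive indices sum to at most $\nu^+$ and the negative indices sum to at least $-\nu^-$.
\end{lemma}

\begin{proof}
Let $\nu_1,\dots,\nu_g$ be the nonzero entries of $\nu$. Up to a positive constant, $m_\nu$ is the sum of $x_{i_1}^{\nu_1}\cdots x_{i_g}^{\nu_g}$ over distinct indices $i_1,\dots,i_g$. By inclusion--exclusion over set partitions of $\{1,\dots,g\}$, this is a combination of products of power sums whose indices are the block sums of the $\nu_i$.
\end{proof}

\section{Proofs of the criteria for linear independence}\label{sec-criterion}

\subsection{Proof of Theorem \ref{thm-criterion}}
If the vectors form a basis, then $\chi_V=F_\cC$. Suppose that they do not. Then there is a relation
\[
\sum_{\mu\in U}c_\mu Z_\mu v=0,\qquad c_\mu\ne0,
\]
where $U\subseteq\cC$ is nonempty and all its members have the same weight $n_0$. By (S3), we may choose $N\ge n_0$ such that $\nu\cup\mu\in\cC$ for all $\mu\in U$ and all $\nu\in\cC_{>N}$. Here $\cC_{>N}$ is the set of members of $\cC$ whose parts exceed $N$.

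Every part of such a $\nu$ is larger than every part of $\mu$, so $Z_\nu Z_\mu=Z_{\nu\cup\mu}$. Applying $Z_\nu$ to the relation gives
\[
\sum_{\mu\in U}c_\mu Z_{\nu\cup\mu}v=0,\qquad \nu\in\cC_{>N}.
\]
Since $\nu=(\nu\cup\mu)_{>N}$, different $\nu$ give relations with disjoint supports. These relations are therefore linearly independent. As the vectors \eqref{monomials} span $V$, we obtain the coefficientwise inequality
\begin{align}\label{defect}
F_\cC(q)-\chi_V(q)\ge q^{n_0}F_{\cC_{>N}}(q).
\end{align}

By (S1), the number $D$ of members of $\cC$ with all parts $\le N$ is finite. By (S2), the map $\lambda\mapsto\lambda_{>N}$ sends $\cC$ to $\cC_{>N}$ and is at most $D$-to-one. It does not increase the weight, so
\[
F_\cC(q)\le D\,F_{\cC_{>N}}(q),\qquad 0<q<1.
\]
Combining this with \eqref{defect} gives $\chi_V(q)/F_\cC(q)\le1-q^{n_0}/D$. The upper limit in \eqref{limit} is thus at most $1-1/D$. \qed

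\begin{rem}
The proof is unchanged if the parts carry finitely many colors and the operators are ordered first by the size of the part.
\end{rem}

\subsection{Proof of Theorem \ref{thm-test}}
In view of Theorem \ref{thm-criterion} and \eqref{product-asymp}, it suffices to prove the following lemma. Indeed, if the vectors form a basis, the two asymptotic formulas must agree, which forces $\sum j=M|S|/2$ and \eqref{test}. Conversely, these conditions give \eqref{limit}.

\begin{lemma}
If $\cC$ is periodic of finite type, then $F_\cC(\e^{-t})\sim K\e^{C/t}$ as $t\to0^+$.
\end{lemma}

\begin{proof}
Put $G(x):=A(x)/\rho(x)-r(x)\ell(x)$. Its spectral radius is less than $1$ on $[0,1]$. By compactness, $\|G(x)^j\|=O(\theta_0^j)$ uniformly in $x$ for some $\theta_0<1$. Fix $\theta\in(\theta_0,1)$ and set
\[
\|w\|_x:=\sum_{j\ge0}\theta^{-j}\|G(x)^jw\|.
\]
These norms are uniformly equivalent, depend continuously on $x$, and satisfy $\|G(x)w\|_x\le\theta\|w\|_x$.

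Let $q=\e^{-t}$ and $x_n=q^{mn}$. Fix a large $L$, put $v_L:=r(x_L)$, and define $v_n:=A(x_n,q)v_{n+1}$ for $n<L$. Since $r(x_L)\to(1,\dots,1)^T$, formula \eqref{transfer} gives $u(q)v_0\to F_\cC(q)$ as $L\to\infty$. Write
\[
v_n=\alpha_n\big(r(x_n)+w_n\big),\qquad \ell(x_n)w_n=0,
\]
so that $\alpha_L=1$ and $w_L=0$. All estimates below are uniform in $n$ and $L$. We have
\begin{align*}
A(x_n,q)&=A(x_n)-tA_q(x_n)+O(t^2x_n),\\
r(x_{n+1})&=r(x_n)-mtx_nr'(x_n)+O(t^2x_n).
\end{align*}
Also $\ell(x_n)w_{n+1}=O(tx_n\|w_{n+1}\|)$, because $\ell(x_{n+1})w_{n+1}=0$. If $\|w_{n+1}\|\le1$, it follows that
\[
\frac{v_n}{\alpha_{n+1}\rho(x_n)}=r(x_n)+G(x_n)w_{n+1}+O(tx_n).
\]
Fix $\theta'\in(\theta,1)$. For small $t$ we deduce that
\[
\|w_n\|_{x_n}\le\theta'\|w_{n+1}\|_{x_{n+1}}+O(tx_n).
\]
Since $x_{n+1}\le x_n$, downward induction gives $w_n=O(tx_n)$.

Now apply $\ell(x_n)$ to $v_n=A(x_n,q)v_{n+1}$. The contribution of $w_{n+1}$ is $O(t^2x_n)$, and so
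\[
\log\frac{\alpha_n}{\alpha_{n+1}}
=\log\rho(x_n)-mtx_n\Big(\ell r'+\frac{\ell A_qr}{m\,x\,\rho}\Big)\Big|_{x=x_n}+O(t^2x_n).
\]
We sum over $n$ and let $L\to\infty$. The Euler--Maclaurin formula gives
\[
\sum_{n\ge0}\log\rho(x_n)=\frac Ct+\frac12\log\rho(1)+O(t).
\]
The second terms form a Riemann sum for the integral in \eqref{K-defn}, and the errors add up to $O(t)$. Finally,
\[
u(q)v_0=\alpha_0\big(u(1)r(1)+O(t)\big),
\]
and $u(1)r(1)>0$. This proves the lemma.
\end{proof}

\subsection{An illustration: the identities of modulus 9}
The identities in this subsection are not new \cite{Xia,Mizuno26}. We include them to show how little remains to be checked.

For $i=1,2,3$, let $\cC_i$ consist of the partitions with parts $\ge i$ and difference $3$ at distance $2$, in which two parts differing by at most $1$ have sum divisible by $3$. Let
\[
P_i(q):=\frac1{(q^{2^{i-1}},q^3,q^6,q^{9-2^{i-1}};q^9)_\infty}.
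\]
Tsuchioka \cite{Tsuchioka} proved that the $Z$-monomials indexed by $\cC_i$ span a level $3$ vacuum space of $D_4^{(3)}$ with character $P_i$. Kur\c{s}ung\"oz \cite{Kursungoz} proved that
\[
F_{\cC_i}(q)=\sum_{j,l\ge0}\frac{q^{j^2+3jl+3l^2+bj+3cl}}{(q;q)_j(q^3;q^3)_l},
\]
with $(b,c)=(0,0),(1,1),(2,1)$ for $i=1,2,3$.

Let $\xi,\eta\in(0,1)$ solve $1-\xi=\xi^2\eta$ and $1-\eta=\xi^3\eta^2$. The standard saddle point formula for such sums \cite{Zagier,Mizuno25} reads
\[
F_{\cC_i}(\e^{-t})\sim\frac{\xi^b\eta^c}{\sqrt{1+\xi+\eta-2\xi\eta}}\,
\exp\Big(\frac{L(1-\xi)+\frac13L(1-\eta)}{t}\Big),
\]
where $L$ is the Rogers dilogarithm. The numerator in the exponent equals $2\pi^2/27$. This is the dilogarithm identity conjectured by Kanade \cite{Kanade} and proved in \cite{HB}.

Put $\tau=2\cos(4\pi/9)$, so that $\tau^3=3\tau-1$. Then $\xi=1-\tau$ and $\eta=2\tau+\tau^2$, and
\[
1+\xi+\eta-2\xi\eta=12\sin^2\frac\pi9,\qquad
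\xi\eta=\frac{\sin(\pi/9)}{\sin(2\pi/9)},\qquad
\xi^2\eta=\frac{\sin(\pi/9)}{\sin(4\pi/9)}.
\]
Comparison with \eqref{product-asymp} shows that
\[
F_{\cC_i}(\e^{-t})\sim\frac{\exp(2\pi^2/27t)}{2\sqrt3\,\sin(2^{i-1}\pi/9)}\sim P_i(\e^{-t}).
\]
Theorem \ref{thm-criterion} now gives $F_{\cC_i}=P_i$.

\section{Symmetric functions at roots of unity}\label{sec-roots}

In the rest of the paper we put
\[
N:=k+2,\qquad M:=2N,\qquad \zeta:=\e^{2\pi\ii/M}.
\]
For odd $b$ with $1\le b<M$, let
\[
I_b:=\{1,3,\dots,b-2\}\cup\{b+1,b+3,\dots,M-2\},\qquad X_b:=(\zeta^i)_{i\in I_b}.
\]
The set $I_b$ has $N-1=k+1$ elements. The pairs $\{i,i+1\}$ with $i\in I_b$ form the unique perfect matching of the cycle $\mathbb Z/M$ with the vertices $0$ and $b$ removed.

\begin{lemma}\label{lem-triangular}
Let $\mu$ be a partition with $k+1$ parts and $\mu_1-\mu_{k+1}\le2$. There are complex numbers $c_b$ such that
\[
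\sum_bc_b\,m_\mu(X_b)\ne0\qquad\text{and}\qquad\sum_bc_b\,m_\lambda(X_b)=0
\]
for every partition $\lambda\ne\mu$ with $k+1$ parts, $|\lambda|=|\mu|$ and $\sum\lambda_i^2\le\sum\mu_i^2$.
\end{lemma}

\begin{proof}
Let $s=\mu_{k+1}+1$. Suppose that $\mu$ has $\alpha$ parts equal to $s+1$ and $\beta$ parts equal to $s-1$. Its other parts equal $s$, and $\alpha+\beta\le N-1$. Write $\bar\lambda:=(\lambda_i-s)_i$. Then
\[
m_\lambda(X_b)=e_{k+1}(X_b)^s\,m_{\bar\lambda}(X_b).
\]
The first factor is nonzero and independent of $\lambda$, so we may work with $m_{\bar\lambda}$.

For $\lambda$ as in the statement, we have $\bar\lambda^+-\bar\lambda^-=\alpha-\beta$ and
\[
\bar\lambda^++\bar\lambda^-\le\sum_i\bar\lambda_i^2\le\sum_i\bar\mu_i^2=\alpha+\beta .
\]
Equality throughout would force all entries of $\bar\lambda$ into $\{0,\pm1\}$, and then $\lambda=\mu$. Therefore
\begin{align}\label{drop}
\bar\lambda^+<\alpha,\qquad \bar\lambda^-<\beta .
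\end{align}

Put $z=\zeta^b$. The sets $I_b$ and $I_b+1$ partition $(\mathbb Z/M)\setminus\{0,b\}$. Hence
\begin{align}\label{power-sum}
p_j(X_b)=-\frac{1+z^j}{1+\zeta^j},\qquad 0<|j|<N .
\end{align}
By Lemma \ref{lem-power}, if $\nu^+,\nu^-<N$, then $m_\nu(X_b)$ is given by a Laurent polynomial in $z$ with exponents in $[-\nu^-,\nu^+]$.

As $b$ varies, $z$ takes $N$ distinct nonzero values, and the interval $[-\beta,\alpha]$ contains at most $N$ integers. So there are numbers $c_b'$ such that
\[
\sum_bc_b'\,f(\zeta^b)=[z^\alpha]f(z)
\]
for every Laurent polynomial $f$ with exponents in that interval. By \eqref{drop}, this functional vanishes on $m_{\bar\lambda}(X_b)$.

It remains to show that it does not vanish on $m_{\bar\mu}(X_b)$. The difference $e_\alpha(X)e_\beta(X^{-1})-m_{\bar\mu}(X)$ is a combination of functions $m_\nu$ with $\nu^+<\alpha$ and $\nu^-<\beta$. We may therefore evaluate the functional on $e_\alpha(X_b)e_\beta(X_b^{-1})$ instead.

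For $j<N$, let $g_j(\zeta)$ be the result of substituting $p_i=-1/(1+\zeta^i)$ in the expression of $e_j$ through power sums. By \eqref{power-sum}, $e_\alpha(X_b)$ is a polynomial in $z$ of degree at most $\alpha$, in which $z^\alpha$ has coefficient $g_\alpha(\zeta)$. Likewise, $e_\beta(X_b^{-1})$ is a polynomial in $z^{-1}$ with constant term $g_\beta(\zeta^{-1})$. The value of the functional is thus $g_\alpha(\zeta)g_\beta(\zeta^{-1})$.

Let $g(w):=\sum_{j<N}g_j(\zeta)w^j$. From
\[
\sum_je_jw^j=\exp\Big(\sum_{i\ge1}(-1)^{i-1}p_i\frac{w^i}{i}\Big)
\]
we get $(1+w)g(w)g(\zeta w)\equiv1\pmod{w^N}$. Replacing $w$ by $\zeta w$ and comparing, we find
\[
(1+w)g(w)\equiv(1+\zeta w)g(\zeta^2w)\pmod{w^N}.
\]
Comparing coefficients gives
\[
g_j(\zeta)=(-1)^j\frac{(\zeta;\zeta^2)_j}{(\zeta^2;\zeta^2)_j},\qquad 0\le j<N .
\]
No odd power of $\zeta$ equals $1$, so $g_j(\zeta)\ne0$. The same holds for $\zeta^{-1}$. Taking $c_b=c_b'\,e_{k+1}(X_b)^{-s}$ completes the proof.
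\end{proof}

\section{Proof of the theorem on difference three}\label{sec-three}

Let $R:=\mathbb C[y_1,y_2,\dots]$, where $y_n$ has weight $n$, and write $y_\lambda:=y_{\lambda_1}\cdots y_{\lambda_s}$. Put
\[
y(z):=\sum_{n\ge1}y_nz^n,\qquad Y_i:=y(\zeta^iz).
\]
We construct a homogeneous ideal $J\subset R$ and compute the Hilbert series of $R/J$ in two ways.

\subsection{The product side}
Let $\varepsilon:=(-1)^a=(-1)^{N-1}$. Let $W$ be the $M$-dimensional space of sequences $(u_i)_{i\in\mathbb Z}$ with $u_{i+M}=\varepsilon u_i$. It carries the nondegenerate symmetric form $\langle u,v\rangle:=\sum_{i=0}^{M-1}u_iv_i$, and the orthogonal operators
\[
(Tu)_i:=u_{i+1},\qquad (\Pi u)_i:=(-1)^iu_i .
\]
The sequences $v_\kappa:=(\kappa^i)_i$ with $\kappa^M=\varepsilon$ form a basis of eigenvectors of $T$. We have $\Pi v_\kappa=v_{-\kappa}$, and $\langle v_\kappa,v_{\kappa'}\rangle=0$ unless $\kappa\kappa'=1$.

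Let $\omega:=\e^{\pi\ii a/M}$. Then $\omega^M=\varepsilon$, $\omega^2=\zeta^a$ and $\omega^4\ne1$. Define
\[
B:=(T+T^{-1})(T^2+T^{-2}-\zeta^a-\zeta^{-a}).
\]
Since $(\pm\ii)^M=(-1)^N\ne\varepsilon$, the operator $T+T^{-1}$ is invertible. Hence the kernel $W_0$ of $B$ is spanned by the four vectors $v_\kappa$ with $\kappa\in\{\pm\omega,\pm\omega^{-1}\}$. Let $W_1$ be the span of the other $v_\kappa$. The decomposition $W=W_0\oplus W_1$ is orthogonal and is preserved by $T$, $\Pi$ and $B$.

On $W\otimes R[[z]]$, define an operator $S=S(z)$ by
\begin{align}\label{S-defn}
(Su)_i:=(Bu)_i+Y_iu_{i+1}+Y_{i-1}u_{i-1}.
\end{align}
It is self-adjoint and satisfies
\begin{align}\label{S-symm}
S(\zeta z)=TS(z)T^{-1},\qquad \Pi S\Pi=-S .
\end{align}
Write $S$ in blocks $S_{ij}$ with respect to $W_0\oplus W_1$. The block $S_{11}$ is invertible, since it reduces to $B|_{W_1}$ at $z=0$. The Schur complement
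\[
\Sigma:=S_{00}-S_{01}S_{11}^{-1}S_{10}
\]
is self-adjoint and also satisfies \eqref{S-symm}. Let $J$ be the ideal generated by the coefficients of all powers of $z$ in the entries of $\Sigma$. The coefficient of $z^n$ has weight $n$, so $J$ is homogeneous.

\begin{lemma}\label{lem-product}
The Hilbert series of $R/J$ is the right side of \eqref{three-product}.
\end{lemma}

\begin{proof}
For $\kappa,\kappa'\in\{\pm\omega^{\pm1}\}$, put $\sigma_{\kappa,\kappa'}(z):=\langle v_\kappa,\Sigma v_{\kappa'}\rangle$. These series are symmetric in $\kappa$ and $\kappa'$, and \eqref{S-symm} gives
\[
\sigma_{-\kappa,-\kappa'}=-\sigma_{\kappa,\kappa'},\qquad
\sigma_{\kappa,\kappa'}(\zeta z)=(\kappa\kappa')^{-1}\sigma_{\kappa,\kappa'}(z).
\]
In particular $\sigma_{\kappa,-\kappa}=0$. Up to sign, only four series remain, namely those with
\[
(\kappa,\kappa')=(\omega^{-1},\omega^{-1}),\quad(\omega,\omega),\quad(\omega,\omega^{-1}),\quad(\omega,-\omega^{-1}).
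\]
They involve only the powers $z^n$ with $n\equiv a,-a,0,N\pmod M$, respectively. These four residues are distinct.

The blocks $S_{01}$ and $S_{10}$ are linear in the $y_n$ with no constant term. So the part of $\sigma_{\kappa,\kappa'}$ that is linear in the $y_n$ is
\[
(\kappa+\kappa')\sum_{i=0}^{M-1}(\kappa\kappa')^iY_i
=M(\kappa+\kappa')\sum_{\zeta^n\kappa\kappa'=1}y_nz^n .
\]
In all four cases $\kappa+\kappa'\ne0$, because $\omega^4\ne1$.

Thus $J$ has one generator for each positive $n\equiv0,N,\pm a\pmod M$, and no others. This generator is a nonzero multiple of $y_n$ plus a polynomial in $y_1,\dots,y_{n-1}$. It follows that $R/J$ is the polynomial ring in the remaining $y_n$.
\end{proof}

\subsection{The sum side}

\begin{lemma}\label{lem-wheel}
For each odd $b$ and each $n$, the element
\begin{align}\label{wheel}
[z^n]\prod_{i\in I_b}Y_i=\sum_{\lambda}m_\lambda(X_b)\,y_\lambda
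\end{align}
is congruent modulo $J$ to a linear combination of monomials of weight $n$ with at most $k$ factors. The sum is over the partitions of $n$ with exactly $k+1$ parts.
\end{lemma}

\begin{proof}
By \eqref{S-symm}, $S$ maps sequences supported on even integers to sequences supported on odd integers. Let $S'$ be the resulting $N\times N$ matrix.

The decomposition $W_0\oplus W_1$ respects parity, and the even and odd parts of $W_1$ both have dimension $N-2$. Over $(R/J)[[z]]$ the Schur complement vanishes. Hence $S'$ factors through a free module of rank $N-2$, and all its minors of order $N-1$ are zero.

Now write $S'$ in the basis of sequences supported on single residue classes modulo $M$. By \eqref{S-defn}, it is a constant matrix plus a matrix with the entry $\pm Y_i$ in the position of the edge $\{i,i+1\}$ of the cycle $\mathbb Z/M$, and zeros elsewhere. Delete the column of vertex $0$ and the row of vertex $b$. The terms of degree $N-1$ in the $Y_i$ in this minor correspond to the perfect matchings of the remaining graph, and there is exactly one. The minor is therefore $\pm\prod_{i\in I_b}Y_i$ plus terms of degree at most $N-2=k$ in the $Y_i$. Taking the coefficient of $z^n$ proves the lemma.
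\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-three}]
Order the monomials of each weight as follows.
\begin{enumerate}
\item A monomial with more factors is larger.
\item Among those with equally many factors, the one with smaller $\sum\lambda_i^2$ is larger.
\item Remaining ties are broken lexicographically.
\end{enumerate}
This order is compatible with multiplication. Let $\mathcal D$ be the set of partitions $\lambda$ such that $y_\lambda$ is not the largest monomial of any homogeneous element of $J$.

The largest monomials of homogeneous elements of $J$ are closed under multiplication by monomials, so $\mathcal D$ is closed under deleting parts. Each weight space is finite dimensional, so the $y_\lambda$ with $\lambda\in\mathcal D$ form a basis of $R/J$. Lemma \ref{lem-product} now gives \eqref{three-product}.

Let $\mu$ have $k+1$ parts with $\mu_1-\mu_{k+1}\le2$. Take $n=|\mu|$ in Lemma \ref{lem-wheel}, multiply by the numbers $c_b$ of Lemma \ref{lem-triangular}, and sum over $b$. We obtain an element of $J$ in which $y_\mu$ has nonzero coefficient. Every other monomial $y_\lambda$ in it has either at most $k$ factors, or $k+1$ factors and $\sum\lambda_i^2>\sum\mu_i^2$. So $y_\mu$ is its largest monomial, and $\mu\notin\mathcal D$.

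If a partition has $\lambda_i-\lambda_{i+k}\le2$ for some $i$, then it contains such a $\mu$, and hence does not lie in $\mathcal D$. Every member of $\mathcal D$ therefore has difference $3$ at distance $k$.
\end{proof}

For $a=k+1$, the residues excluded from the product in \eqref{three-product} are $0$, $k+1$, $k+2$ and $k+3$. This proves Corollary \ref{cor-three}.

\begin{rem}
Theorem \ref{thm-test} supplies a stopping rule for making $\mathcal D$ explicit. Suppose that further periodic families of largest monomials of $J$ have been found, and that together with difference $3$ at distance $k$ they define a class $\cC$ that is periodic of finite type. Then the $y_\lambda$ with $\lambda\in\cC$ span $R/J$, and $\cC=\mathcal D$ exactly when \eqref{test} holds.
\end{rem}

\end{document}
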